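\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\begin{trivlist}\item {\it
       Proof.\,}}{\mbox{}~\hfill~$\Box$\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ini}{\mathrm{in}_\prec}

\begin{document}

\title{Normal Toric Ideals of Any Fixed Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Every normal toric ideal of codimension $m$ has a Gr\"obner basis whose size and
leading exponents are bounded by a function of $m$ alone. Its Betti numbers are
therefore bounded as well, and the sharp bound on the number of generators is
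$2^m-1$. Normality is governed by the primes up to $m+1$ and can be tested in time
$m^{O(m)}$ times a fixed polynomial.
\end{abstract}

\section{Introduction}

Fix a field $\mathbb{K}$ and a $d\times n$ matrix $\A$ of rank $d$ with nonzero
columns $a_1,\ldots,a_n\in\N^d$. Its toric ideal
$I_\A\subset R=\mathbb{K}[x_1,\ldots,x_n]$ has codimension $m=n-d$, and we assume
$m\geq 1$. We call $\A$ and $I_\A$ {\em normal} when the semigroup $\N\A$ contains
every point of the lattice $\Z\A$ that lies in the cone $C(\A)$ spanned by the
columns.

Dueck, Ho\c{s}ten and Sturmfels \cite{DHS} proved that for $m=2$ a normal toric ideal
has a squarefree initial ideal, with a Gr\"obner basis of at most three binomials.
Squarefree initial ideals need not exist for $m\geq 4$, by an example of Bruns and
Gubeladze \cite{BG} with $d=6$ and $n=10$. We show that in every codimension the
failure is bounded, independently of $d$ and of the entries of $\A$. Put
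$\kappa=\kappa(m)=m\cdot m!\cdot 14^{\,m2^{m+1}}$.

\begin{theorem}\label{main-thm}
Every normal toric ideal of codimension $m$ has a reduced Gr\"obner basis with fewer
than $(\kappa+1)^m$ elements in which all exponents of all leading monomials are at
most $\kappa$.
\end{theorem}

The proof gives more. At most $2^m-1$ elements of this basis have squarefree leading
monomials, and all the others come from a sublattice whose Gale diagram spans one of
finitely many Fano polytopes. The trailing exponents cannot be bounded, and the term
order has to be chosen, as the normal hypersurfaces $x_1x_2-x_3^N$ show.

\begin{corollary}\label{betti}
If $\A$ is normal, then the $i$-th Betti number of $R/I_\A$ is at most
$\binom{(\kappa+1)^m}{i}$, and $\A$ has a regular triangulation all of whose
simplices have normalized volume at most $\kappa^m$.
\end{corollary}

For the first Betti number we determine the exact maximum.

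\begin{theorem}\label{generators}
A normal toric ideal of codimension $m$ has at most $2^m-1$ minimal generators. This
number is attained for every $m$.
\end{theorem}

Section 2 develops the tools and proves Theorem \ref{generators}. Theorem
\ref{main-thm} and its corollary are proved in Section 3. Section 4 concerns the
recognition of normality. For an integer $k\geq 2$, say that $\A$ is {\em $k$-closed}
if $b\in\Z\A$ and $kb\in\N\A$ imply $b\in\N\A$. Thus $\A$ is normal exactly when it
is $k$-closed for all $k$.

\begin{theorem}\label{complexity}
The matrix $\A$ is normal if and only if it is $p$-closed for every prime
$p\leq m+1$, and none of these primes can be omitted. Normality can be decided in
time $m^{O(m)}\varphi^{O(1)}$, where $\varphi$ is the bitsize of $\A$.
\end{theorem}

Barvinok had asked for a polynomial time test when $m$ is fixed. One was given in
\cite{DHS} and, as reported there, independently by Eisenbrand, Seb\H{o} and Shmonin.
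The test in \cite{DHS} uses Kannan's covering radius algorithm \cite{K92}, and the
degree of its running time depends on $m$. In Theorem \ref{complexity} the degree is
an absolute constant. The problem is coNP-complete when $m$ varies \cite{Pap}, so the
factor $m^{O(m)}$ cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$.
Section 4 also shows that the existence of a squarefree initial ideal can be decided
in time $f(m)\varphi^{O(1)}$ for some function $f$.

\smallskip

These bounds are special to normal ideals. Toric ideals of codimension two can need
arbitrarily many generators \cite{PS}, and so can Cohen-Macaulay toric ideals of
codimension three \cite{Bre}. Earlier results on initial ideals of normal toric
ideals, by Ho\c{s}ten and Thomas \cite{HT} and by O'Shea and Thomas \cite{OT}, assume
a regular triangulation whose cells are again normal. Theorem \ref{main-thm} needs no
such hypothesis. In exchange it does not produce a Cohen-Macaulay initial ideal, and
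we make no claim that $\kappa(m)$ is close to optimal.

In integer programming, Corollary \ref{betti} says that every normal matrix is within
a bounded denominator of total dual integrality. There is a cost vector $c$ such
that, for all $b\in\N\A$, the linear program $\min\{c\cdot u:\A u=b,\ u\geq0\}$ has
an optimal solution with denominator at most $\kappa^m$. In algebraic statistics,
Theorem \ref{generators} says that a normal model of codimension $m$ has a Markov
basis of at most $2^m-1$ moves.

\section{Dividing Relations by Two}

We work with the lattice of relations $L=\ker(\A)\cap\Z^n$, which has rank $m$.
Inequalities between vectors are meant entrywise, and $y=y^+-y^-$ is the
decomposition of $y$ into positive and negative parts. The {\em degree} $\deg u$ of
$u\in\N^n$ is the sum of the entries of $\A u$. It is positive for $u\neq0$. The
{\em fiber} of $u$ is $(u+L)\cap\N^n$.

The following is the analogue, for a single denominator, of Seb\H{o}'s normality
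criterion \cite[Proposition 3]{DHS}.

\begin{proposition}\label{closed}
The matrix $\A$ is $k$-closed if and only if every class in $L/kL$ contains a vector
whose entries are all at least $1-k$.
\end{proposition}

\begin{proof}
($\Longrightarrow$) Given $z\in L$, choose $\rho\in\{0,\ldots,k-1\}^n$ with
$z+\rho\in k\Z^n$. The point $b=\A(z+\rho)/k$ lies in $\Z\A$, and $kb=\A\rho$ lies in
$\N\A$. Hence $b=\A v$ for some $v\in\N^n$. The vector $y=kv-\rho$ lies in $L$ and
has entries at least $1-k$. Moreover $y-z\in L\cap k\Z^n=kL$.

($\Longleftarrow$) Let $b=\A t$ with $t\in\Z^n$, and let $kb=\A w$ with $w\in\N^n$.
Then $kt-w\in L$, so there is $y\in L$ such that all entries of $kt-w+ky$ are at
least $1-k$. The entries of the integer vector $t+y$ therefore exceed $-1$, and
$b=\A(t+y)$ lies in $\N\A$.
\end{proof}

For $k=2$ the relevant set is
$$X\,=\,\{\,y\in L \,:\, y_j\geq-1 \hbox{ for all } j\,\}.$$
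It consists of the relations whose negative part is squarefree. In this section and
the next, normality is used only through the fact that $X$ meets every class of
$L/2L$.

A term order $\prec$ makes $L$ a totally ordered group, in which $y\prec0$ means
$x^{y^+}\prec x^{y^-}$. We call $u\in\N^n$ {\em standard} if $x^u\notin\ini(I_\A)$.
Equivalently, $y\in L$ and $u+y\geq0$ imply $y\succeq0$. Each element of the reduced
Gr\"obner basis has the form $x^u-x^v$, where $x^u$ is a minimal generator of
$\ini(I_\A)$, the vector $v$ is standard, and $u$ and $v$ have disjoint supports. We
call $z=v-u$ a {\em Gr\"obner vector} with {\em leading part} $u$. Note that
$z\prec0$.

\begin{lemma}\label{halving}
Let $z$ be a Gr\"obner vector whose leading part $u$ is not squarefree, and let
$y\in X\cap(z+2L)$. Then $y+z\succeq0$, and in particular $y\succ0$.
\end{lemma}

\begin{proof}
The vector $q=(y+z)/2$ lies in $L$, and $q_j\geq-(u_j+1)/2$ for all $j$. Since $q_j$
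is an integer, this gives $q\geq-u'$, where $u'=\lceil u/2\rceil$. Some entry of $u$
exceeds $1$, so $x^{u'}$ properly divides $x^u$ and $u'$ is standard. Now
$u'+q\geq0$ implies $q\succeq0$.
\end{proof}

This yields a criterion for squarefreeness. It is a Gr\"obner basis version of the
half-integrality tests for total dual integrality; compare \cite{ACM}.

\begin{proposition}\label{criterion}
Let $\A$ be normal. Then $\ini(I_\A)$ is squarefree if and only if every class in
$L/2L$ contains a vector $y\in X$ with $y\preceq0$.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma \ref{halving}. Suppose that $\ini(I_\A)$ is
squarefree. In the first half of the proof of Proposition \ref{closed}, take $k=2$
and choose $v$ to be standard. Then $2v$ is standard too, because it has the same
support. As $\rho$ lies in the fiber of $2v$, we get $y=2v-\rho\preceq0$.
\end{proof}

The next lemma holds for every toric ideal. It imitates the argument by which
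Minkowski and Voronoi bounded the number of facets of a Voronoi cell.

\begin{lemma}\label{counting}
For any term order and any $k\geq2$, at most $k^m-1$ Gr\"obner vectors have a leading
part with all entries less than $k$.
\end{lemma}

\begin{proof}
Such a vector $z=v-u$ has an entry between $1-k$ and $-1$, so $z\notin kL$. Suppose
that $z'=v'-u'$ is another one and that $y=(z-z')/k$ lies in $L$. By symmetry we may
assume $y\succ0$. All entries of
$$k(v-y)\,=\,(k-1)v+u+v'-u'$$
exceed $-k$, so $v-y\geq0$. This is impossible, since $v$ is standard and
$-y\prec0$. Hence these vectors lie in distinct nonzero classes of $L/kL$.
\end{proof}

Thus a squarefree initial ideal of $I_\A$ has at most $2^m-1$ generators. Theorem
\ref{generators} asserts the same bound for $I_\A$ itself, even when no squarefree
initial ideal exists. To prove it we regard each fiber as a graph, in which two
vectors are adjacent if their supports meet. A fiber with $c$ connected components
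contributes exactly $c-1$ minimal generators \cite[Theorem 9.2]{MS}. The next lemma
refines the fact that every minimal generator has a squarefree term
\cite[Proposition 4]{DHS}.

\begin{lemma}\label{components}
If $\A$ is normal, then the non-squarefree vectors in a fiber all lie in the same
component.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be two of them, and choose $y\in X\cap(v-u+2L)$. The vector
$w=(u+v+y)/2$ lies in $u+L$ and satisfies $w_j\geq(u_j+v_j-1)/2$. So $w$ is in the
fiber, and $w_j>0$ whenever $u_j\geq2$ or $v_j\geq2$. It is adjacent or equal to each
of $u$ and $v$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{generators}:}
Fix a term order. In each disconnected fiber choose a {\em base component} that
contains all non-squarefree vectors, and let $v$ be its smallest element. From every
other component of that fiber pick one vector $u$. The number of pairs $(u,v)$
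obtained in this way is the number of minimal generators. In each pair $u$ is
squarefree, and $u$ and $v$ are nonzero with disjoint supports. Hence $v-u$
determines the pair and does not lie in $2L$. We show that different pairs give
different classes in $L/2L$.

Suppose that $(u,v)\neq(u',v')$ and that $y=\frac12\bigl((v-u)-(v'-u')\bigr)$ lies in
$L$. We may assume $y\succ0$. The integer vectors
$$w=v-y=\tfrac12(u+v+v'-u') \quad\hbox{and}\quad w'=v'+y=\tfrac12(u'+v'+v-u)$$
have entries at least $-\frac12$. They therefore lie in the fibers of $v$ and $v'$
respectively. Since $x^w\prec x^v$, the vector $w$ is outside the base component, and
its support misses that of $v$. For $j$ in the support of $v$ this gives
$v_j+v'_j=u'_j\leq1$, so that $v_j=u'_j=w'_j=1$. In particular $v\leq u'$, and $w'$
lies in the component of $u'$.

It follows that the support of $w'$ misses that of $v'$. For $j$ in the support of
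$v'$ this gives $v'_j+v_j=u_j$, so $v'\leq u$. Now
$$\deg v\,\leq\,\deg u'\,=\,\deg v'\,\leq\,\deg u\,=\,\deg v,$$
which forces $v=u'$. But $v$ lies in the base component of its fiber and $u'$ does
not. This contradiction proves the bound.

For sharpness we use a Lawrence ideal of the complete graph, as in \cite{BPS}. Index
the coordinates by the ordered pairs $(i,j)$ of distinct elements of
$\{0,\ldots,m\}$, and let $L$ consist of the vectors $(t_i-t_j)$ with
$t\in\Z^{m+1}$. This lattice is saturated, has rank $m$, and is orthogonal to
$(1,\ldots,1)$. So it is the kernel of a matrix $\A$ as in Section 1. Reducing the
$t_i$ modulo $k$ verifies the condition of Proposition \ref{closed} for every $k$,
and hence $\A$ is normal.

For a nonempty set $J\subseteq\{1,\ldots,m\}$, let $u^J$ be the indicator vector of
the pairs $(i,j)$ with $i\in J$ and $j\notin J$. The inequality
$u^J+(t_i-t_j)\geq0$ holds exactly when $t$ is constant on $J$, constant on the
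complement of $J$, and the first constant minus the second is $0$ or $-1$. So the
fiber of $u^J$ consists of two vectors with disjoint supports. These $2^m-1$ fibers
are distinct.
\hfill$\Box$

\section{The Fano Core}

Let $b_j$ denote the $j$-th coordinate function on $\Z^n$. Suppose that
$L'\subseteq L$ is a saturated sublattice of rank $r\geq1$. The restrictions of
$b_1,\ldots,b_n$ to $L'$ form its {\em Gale diagram}, and we write $P(L')$ for their
convex hull. This is a lattice polytope with respect to
$\mathrm{Hom}(L',\Z)\simeq\Z^r$. The $b_j$ span $\mathrm{Hom}(L',\R)$, and the degree
gives a linear relation among them with positive coefficients. So the origin lies in
the interior of $P(L')$.

We construct a chain of saturated sublattices
$$L=L_0\,\supset\,L_1\,\supset\,\cdots\,\supset\,L_s .$$
If $L_i\neq0$ and $P(L_i)$ has a nonzero interior lattice point, we choose such a
point $h_i$ and let $L_{i+1}$ be the kernel of $h_i:L_i\to\Z$. Otherwise we stop. We
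fix one such chain and call its last member $L_s$ the {\em core}. Either the core is
zero, or the origin is the only interior lattice point of $P(L_s)$. Polytopes of the
latter kind are called canonical Fano polytopes, and Hensley \cite{Hen} showed that
their volume is bounded in each dimension. We use the bound of Lagarias and Ziegler
\cite[Theorem 1]{LZ}: a lattice polytope in $\R^r$ with exactly one interior lattice
point has Euclidean volume at most $14^{\,r2^{r+1}}$. They also deduce that there are
finitely many such polytopes up to lattice isomorphism.

A term order is {\em adapted} if, for all $i<s$ and all $y\in L_i\setminus L_{i+1}$,
$$y\prec0 \quad\Longleftrightarrow\quad h_i(y)>0 .$$
Every term order $\prec_0$ agrees on the core with an adapted one. To see this,
extend each $h_i$ to a linear function on $\Z^n$. Compare monomials first by degree,
then by the weights $-h_0,\ldots,-h_{s-1}$ in turn, and finally by $\prec_0$.

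For example, take $L=\Z\cdot(-1,-1,N)$ with $N\geq2$. Then $P(L)=[-1,N]$, and we can
take $h_0=1$. The core is zero, and every adapted order selects $x_1x_2$ as the
leading term of $x_1x_2-x_3^N$. The following lemma explains this in general.

\begin{lemma}\label{sign}
For an adapted term order, every $y\in X$ outside the core satisfies $y\prec0$.
\end{lemma}

\begin{proof}
Let $y\in L_i\setminus L_{i+1}$. Since $h_i$ is an interior point of $P(L_i)$, the
point $(1+\epsilon)h_i$ is a convex combination of the $b_j$ for some $\epsilon>0$.
From $b_j(y)\geq-1$ we obtain $h_i(y)>-1$. As $h_i(y)$ is a nonzero integer, it is
positive.
\end{proof}

We can now state the structural form of our main result.

\begin{theorem}\label{core}
Let $\A$ be normal and let $\prec$ be adapted. Then every Gr\"obner vector either has
a squarefree leading part or lies in the core. If $I_\A$ has a squarefree initial
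ideal, then it has one with respect to an adapted term order.
\end{theorem}

\begin{proof}
Let $z$ be a Gr\"obner vector whose leading part is not squarefree. By Proposition
\ref{closed} there is $y\in X\cap(z+2L)$. Lemma \ref{halving} gives $y+z\succeq0$ and
$y\succ0$, so $y$ lies in the core by Lemma \ref{sign}. Suppose that
$z\in L_i\setminus L_{i+1}$ for some $i<s$. Then $h_i(z)>0$ because $z\prec0$. Since
$y\in L_{i+1}$, we find $y+z\in L_i$ and $h_i(y+z)>0$. This means $y+z\prec0$, a
contradiction.

For the second statement, let $\prec_0$ give a squarefree initial ideal, and let
$\prec$ be an adapted order that agrees with $\prec_0$ on the core. By Proposition
\ref{criterion}, each class of $L/2L$ contains some $y\in X$ with $y\preceq_0 0$. If
$y$ lies in the core then $y\preceq0$, and otherwise $y\prec0$ by Lemma \ref{sign}.
Proposition \ref{criterion} now shows that $\ini(I_\A)$ is squarefree.
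\end{proof}

It remains to bound the Gr\"obner vectors in the core. A nonzero vector $z\in L$ is
{\em primitive} if no $y\in L\setminus\{0,z\}$ satisfies $y^+\leq z^+$ and
$y^-\leq z^-$. Every Gr\"obner vector is primitive \cite[Lemma 4.6]{Stu}.

\begin{lemma}\label{graver}
The entries of a primitive vector $z$ in the core have absolute value at most
$\kappa(m)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $L_s$, and write its Gale diagram as a matrix with respect to
a lattice basis. Up to sign, each $r\times r$ minor is $r!$ times the volume of the
convex hull of the origin and $r$ Gale vectors. That hull lies in $P(L_s)$. So all
minors have absolute value at most $\Delta=r!\cdot14^{\,r2^{r+1}}$.

Consider the pointed cone of all $y\in L_s\otimes\R$ such that each $y_j$ is zero or
has the sign of $z_j$. Each extreme ray lies in the kernel of $r-1$ linearly
independent Gale vectors. By Cramer's rule, the ray is spanned by a vector of $L_s$
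whose entries are, up to sign, minors of the Gale diagram. Carath\'eodory's theorem
expresses $z$ as $\sum\lambda_ic_i$, with at most $r$ such vectors $c_i$ and with
$\lambda_i>0$. If some $\lambda_i\geq1$, then $c_i^+\leq z^+$ and $c_i^-\leq z^-$, so
$z=c_i$. Otherwise all $\lambda_i<1$. In both cases $|z_j|\leq r\Delta\leq\kappa(m)$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main-thm}:}
Take an adapted term order. By Theorem \ref{core} and Lemma \ref{graver}, the leading
part of every Gr\"obner vector has entries at most $\kappa$. Lemma \ref{counting}
with $k=\kappa+1$ bounds the number of these vectors. With $k=2$ it shows that at
most $2^m-1$ of them have a squarefree leading part.
\hfill$\Box$

\medskip

\noindent{\sl Proof of Corollary \ref{betti}:}
Let $M$ be the initial ideal in Theorem \ref{main-thm}. The Betti numbers of $R/I_\A$
are at most those of $R/M$, and the Taylor resolution bounds the latter by the stated
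binomial coefficients.

The radical of $M$ is the Stanley-Reisner ideal of a regular triangulation of $\A$.
Let $\sigma$ be a maximal simplex. Setting $x_j=1$ for $j\in\sigma$ turns $M$ into an
artinian monomial ideal in $m$ variables, and the number of its standard monomials is
the normalized volume of $\sigma$; see \cite[Theorem 8.3 and \S12.D]{Stu}. This
ideal contains the $\kappa$-th power of each variable, so that number is at most
$\kappa^m$.
\hfill$\Box$

\section{Checking Normality at Small Primes}

For a face $F$ of $C(\A)$, let $\A_F$ be the set of columns that lie in $F$. The next
lemma is a case of the known description of seminormal semigroups
\cite[Chapter 2]{BGbook}.

\begin{lemma}\label{interior}
If $\A$ is $2$-closed, then every point $b\in\Z\A_F$ in the relative interior of $F$
lies in $\N\A_F$.
\end{lemma}

\begin{proof}
The semigroup $F\cap\Z\A_F$ is a finite union of translates of $\N\A_F$ by elements
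of $\Z\A_F$. Hence there is $c\in\N\A_F$ with $c+(F\cap\Z\A_F)\subseteq\N\A_F$. For
large $t$ we have $2^tb-c\in F$, so $2^tb\in\N\A$. Halving $t$ times gives
$b\in\N\A$. Since $F$ is a face, $b\in\N\A_F$.
\end{proof}

The codimension enters through a bound on the index of one face lattice in the next.

\begin{lemma}\label{index}
Let $\A$ be $2$-closed, let $G$ be a face of $C(\A)$, and let $F$ be a facet of $G$.
Then the index $e$ of $\Z\A_F$ in $\Z\A_G\cap\R F$ is at most $m+1$.
\end{lemma}

\begin{proof}
Let $h:\Z\A_G\to\Z$ be the surjective linear function that vanishes on $F$ and is
nonnegative on $G$. The points with $h=1$ form $e$ cosets of $\Z\A_F$. The sum of the
columns in $F$ lies on no other facet of $G$. Adding a large multiple of this sum
shows that each coset has a point in the relative interior of $G$. By Lemma
\ref{interior} that point is a sum of columns in $G$. Since $h=1$ there, exactly one
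summand lies outside $F$. So each coset contains a column in $G\setminus F$.

At least $\dim F$ columns lie in $F$, and at least $d-\dim F-1$ columns lie outside
$G$. This leaves at most $n-d+1$ columns in $G\setminus F$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{complexity}:}
A normal matrix is $p$-closed for all $p$. Conversely, let $\A$ be $p$-closed for all
primes $p\leq m+1$, a range that includes $p=2$. We prove
$$\Z\A_F\,=\,\Z\A\cap\R F$$
for every face $F$, by descending induction on $\dim F$. This is clear for
$F=C(\A)$. Suppose that it holds for $G$ but fails for a facet $F$ of $G$. Then the
index in Lemma \ref{index} has a prime factor $p\leq m+1$. Choose
$b\in\Z\A\cap\R F$ with $b\notin\Z\A_F$ and $pb\in\Z\A_F$. After adding an element of
$\N\A_F$, we may assume that $b$ is in the relative interior of $F$. Lemma
\ref{interior} gives $pb\in\N\A$, so $b\in\N\A$ and hence $b\in\N\A_F$. This
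contradiction completes the induction. Every point of $C(\A)\cap\Z\A$ is in the
relative interior of some face, so Lemma \ref{interior} now shows that $\A$ is
normal.

To see that each prime $p\leq m+1$ is needed, take
$$\A\,=\,\begin{pmatrix} p&0&1&2&\cdots&p-1\\ 0&1&1&1&\cdots&1\end{pmatrix}$$
and repeat a column until the codimension is $m$. The semigroup $\N\A$ consists of
all $(a,b)\in\N^2$ such that $b\geq1$ or $p$ divides $a$. It is closed for every
prime other than $p$, but it is not normal.

For the algorithm, compute in polynomial time an $n\times m$ matrix $\B$ whose
columns are a basis of $L$. By Proposition \ref{closed}, the matrix $\A$ is
$p$-closed if and only if, for every $t\in\{0,\ldots,p-1\}^m$, the system
$$\B(t+py)\,\geq\,(1-p,\ldots,1-p)^T$$
has a solution $y\in\Z^m$. Altogether there are at most $(m+1)^{m+1}$ integer
programs in $m$ variables. Kannan's integer programming algorithm \cite{K87} decides
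each of them in time $m^{O(m)}\varphi^{O(1)}$.
\hfill$\Box$

\medskip

Combining this with Theorem \ref{core}, we can also decide whether $\A$ has a regular
unimodular triangulation.

\begin{corollary}
There is a function $f$ such that the existence of a squarefree initial ideal of
$I_\A$ can be decided in time $f(m)\varphi^{O(1)}$.
\end{corollary}

\begin{proof}
A squarefree initial ideal forces normality \cite[Proposition 13.15]{Stu}, so we test
normality first. Next we compute a chain $L_0\supset\cdots\supset L_s$. The interior
points of $P(L_i)$ are the convex combinations of the $b_j$ with all coefficients
positive. Finding a nonzero lattice point among them amounts to at most $2m$ mixed
integer programs with at most $m$ integer variables. Lenstra's algorithm \cite{Len}
solves these within the required time. There are at most $m$ steps, and each
multiplies the bitsize of the Gale diagram by a factor depending only on $m$.

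By Theorem \ref{core} it suffices to examine adapted orders. An initial ideal is
determined by the signs of the primitive vectors, and all adapted orders agree
outside the core. By Lemma \ref{graver}, the primitive vectors in the core belong to
the set $\Gamma$ of nonzero $z\in L_s$ with all $|z_j|\leq\kappa$. This set has at
most $(2\kappa+1)^m$ elements. We list it by running through the values of a maximal
linearly independent set of coordinates on $L_s$.

On the finite set $\Gamma$, the signs given by a term order are those of a linear
function. Using linear programming, we list one integral linear function $c$ on $L_s$
for each region of the hyperplane arrangement defined by $\Gamma$. For each $c$, take
the adapted order that compares vectors in the core first by $c$ and then by the
chosen coordinates. The condition $y\preceq0$ is then a union of at most $2m+2$
linear systems. So the criterion of Proposition \ref{criterion} can be checked with
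at most $(2m+2)2^m$ integer programs in $m$ variables.
\end{proof}

\end{document}
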